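\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\langle #1\rangle}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\nb{\bar n}
\def\mb{\bar m}
\def\ub{\bar u}
\def\phib{\bar\phi}
\def\nt{\tilde n}
\def\mt{\tilde m}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[NSP under periodic perturbations]{A short proof of the stability of shock profiles and rarefaction waves for the Navier--Stokes--Poisson system under space-periodic perturbations}
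\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorems of Li, Mei and Yuan on the one-dimensional Navier--Stokes--Poisson system with data that oscillate periodically at both infinities: (1) a weak shock profile is asymptotically stable under small perturbations satisfying a zero-mass type condition, and the final shift is explicit; (2) a rarefaction wave of any strength is asymptotically stable. In (1) the oscillations need not be small compared with the shock strength, and in (2) the localized part of the perturbation may be arbitrarily large.

The ansatz is obtained by cutting off a potential of each periodic solution, so no shift curves are needed. A single relative energy inequality then serves for the periodic solutions, the shock and the rarefaction wave, and it turns the electric field into a controlled error term in the anti-derivative estimate.
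\end{abstract}

\maketitle

\section{Introduction}

Viscous isothermal ions moving on a line in their own electrostatic field obey the Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{NSP}
\begin{cases}
n_t+m_x=0,\\
m_t+(m^2/n+An)_x-n\phi_x=u_{xx},\\
\phi_{xx}=n-e^{-\phi},
\end{cases}\qquad x\in\R,\ t>0.
\end{equation}
The unknowns are the density $n>0$, the momentum $m=nu$ and the potential $\phi$. The constant $A>0$ is the ion temperature, and $e^{-\phi}$ is the electron density. We always take $\phi$ bounded. It is then determined by $n$, and we write $\phi=\phi[n]$. The momentum equation becomes $m_t+F[n,m]_x=0$, where
\begin{equation}\label{flux}
F[n,m]=\frac{m^2}{n}+An+e^{-\phi}-\frac{\phi_x^2}{2}-u_x
=\frac{m^2}{n}+(A+1)n-\phi_{xx}-\frac{\phi_x^2}{2}-u_x .
\end{equation}

We study initial data $(n_0,m_0)$ that approach $(\nb^\pm+\rho_0^\pm,\mb^\pm+w_0^\pm)$ as $x\to\pm\infty$. Here $\nb^\pm>0$ and $\mb^\pm$ are constants, and $\rho_0^\pm,w_0^\pm$ have period $\pi^\pm$ and zero average. Put
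\[
\ub^\pm=\frac{\mb^\pm}{\nb^\pm},\qquad \phib^\pm=-\ln\nb^\pm,\qquad
\nu=\sum_\pm\norm{(\rho_0^\pm,w_0^\pm)}_{H^3(0,\pi^\pm)} .
\]
The background wave is selected by the quasineutral Euler system
\begin{equation}\label{Euler}
n_t+m_x=0,\qquad m_t+\big(m^2/n+(A+1)n\big)_x=0 .
\end{equation}
Write $\jump{f}=f^+-f^-$ and $\bar F^\pm=(\mb^\pm)^2/\nb^\pm+(A+1)\nb^\pm$. The end states are joined by a 2-shock of speed $s$ and strength $\delta=|\jump{\nb}|$ if
\begin{equation}\label{RH}
\jump{\mb}=s\jump{\nb},\qquad \jump{\bar F}=s\jump{\mb},\qquad \ub^+<s-\sqrt{A+1}<\ub^- .
\end{equation}
They are joined by a 2-rarefaction wave if
\begin{equation}\label{R2}
\jump{\ub}=\sqrt{A+1}\,\jump{\ln\nb}>0 .
\end{equation}
This wave, $(n^R,m^R,\phi^R)(x/t)$, is given by
\begin{equation}\label{simple}
u=\lambda-\sqrt{A+1},\quad n=\nb^-\exp\frac{u-\ub^-}{\sqrt{A+1}},\quad m=nu,\quad \phi=-\ln n,
\end{equation}
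with $\lambda=\lambda^R(x/t)$ the point of $[\lambda^-,\lambda^+]$ nearest to $x/t$, where $\lambda^\pm=\ub^\pm+\sqrt{A+1}$.

The energy method for viscous shocks goes back to Matsumura and Nishihara \cite{MN85}, Kawashima and Matsumura \cite{KM} and Goodman \cite{Go}, who integrated the perturbation in space. Matsumura and Nishihara \cite{MN92} also proved that rarefaction waves of the isentropic Navier--Stokes equations are stable under large perturbations.

For the NSP system, Duan and Liu \cite{DL} proved the stability of rarefaction waves, and Zhang, Zhao and Zhao \cite{ZZZ} treated large localized perturbations. Duan, Liu and Zhang \cite{DLZ} constructed weak shock profiles and proved their stability under a zero-mass condition. Kang, Kwon and Shim \cite{KKS} removed that condition, using a time-dependent shift whose limit is not identified. See \cite{Sh} for composite waves and \cite{DLi,LY,ZZ} for the heat-conducting system.

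Periodic perturbations of viscous waves were studied by Xin, Yuan and Yuan \cite{XYY} for scalar laws and by Huang and Yuan \cite{HY} for the Navier--Stokes equations. They found that the oscillations contribute to the final shift of a shock. Li, Mei and Yuan \cite{LMY} extended this theory to \eqref{NSP}, and theirs is the only proof for this problem that we know. It joins the two periodic solutions by weights that move along two shift curves, and it develops a calculus for the resulting errors. It then runs three separate series of energy estimates, for the shock, the rarefaction wave and the periodic solutions.

In this paper we reprove both main theorems of \cite{LMY} in a stronger form; see Theorems \ref{thm-shock} and \ref{thm-rare}. Proposition \ref{prop-LMY} recovers the original formulation. Two time-integrability assertions printed in \cite{LMY} cannot hold in general, and Remark \ref{rem-correct} explains how they must be read. We quote the existence of the shock profile from \cite{DLZ} and, like \cite{LMY}, we take local solvability as standard. No lemma of \cite{LMY} is used.

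Three observations shorten the proof. First, each periodic solution has an exponentially decaying periodic potential $S^\pm$, whose second derivatives are the oscillations of $n$, $-m$ and $F$. We join $S^-$ to $S^+$ with a fixed cut-off and solve the Poisson equation exactly. This leaves one error term, in divergence form, and the final shift follows from computing a mass at $t=0$.

Second, one relative energy inequality (Lemma \ref{lem-energy}) holds around any slowly varying flow, for perturbations of any size. Its electric part is the energy used in \cite{DL,LMY}, and its kinetic part contains the effective velocity of Kanel' \cite{Ka} and Bresch and Desjardins \cite{BD}. A convexity inequality shows that the electric field is dissipated. The decay of the periodic solutions and the stability of the rarefaction wave follow quickly. For the latter we use the density bound of \cite{Ka} and the smoothing with algebraic tails of \cite{MN92}.

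Third, for the shock we reverse the usual order and estimate the anti-derivatives last. The relative energy inequality borrows only a small multiple of their dissipation, so their estimate may borrow a large multiple of its dissipation. The electric terms can then be bounded by the Cauchy--Schwarz inequality, and $\p_t(\phi-\phi^s)$ is never estimated. What remains is the classical computation of \cite{MN85,KM}, with the weight used in \cite{DLZ,LMY}.

Section 2 collects the properties of the waves and proves the relative energy inequality. Section 3 defines the ansatzes and states the theorems, which are proved in Sections 4 and 5. The appendix treats the periodic solutions and the comparison with \cite{LMY}.

\section{Preliminaries}

We write $\norm{\cdot}_p$ for the $L^p$ norm in $x$, and $\norm{\cdot}=\norm{\cdot}_2$. Positive constants are denoted by $c$ and $C$, and $f\lesssim g$ means $f\le Cg$. In the shock problem they depend only on $A$, $\nb^-$, $\ub^-$ and $\pi^\pm$, and in particular not on $\delta$.

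\subsection{Decay of periodic solutions}

\begin{lemma}\label{lem-per}
There are $\nu_0,\alpha>0$ such that, for $\nu\le\nu_0$, the system \eqref{NSP} has global periodic solutions $(n^\pm,m^\pm,\phi^\pm)$ with data $(\nb^\pm+\rho_0^\pm,\mb^\pm+w_0^\pm)$, and
\[
\norm{(n^\pm-\nb^\pm,\,m^\pm-\mb^\pm,\,\phi^\pm-\phib^\pm)(t)}_{W^{2,\infty}}\lesssim\nu e^{-2\alpha t}.
\]
The constants are uniform for $(\nb^\pm,\mb^\pm)$ in compact subsets of $(0,\infty)\times\R$.
\end{lemma}

The proof, given in Section \ref{app-per}, uses only Sections \ref{sec-pot} and \ref{sec-energy}.

\subsection{Properties of shock profiles and rarefaction waves}

\begin{lemma}[\cite{DLZ}]\label{lem-shock}
Fix $(\nb^-,\ub^-)$. If \eqref{RH} holds and $\delta$ is small, then \eqref{NSP} has a traveling wave $(n^s,m^s,\phi^s)(\xi)$, $\xi=x-st$, joining the end states. It is unique up to translation and satisfies $n^s_\xi<0$ and $|\phi^s_\xi|\lesssim|n^s_\xi|$. For a suitable translate and some $\theta>0$ independent of $\delta$,
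\[
|\p_\xi^j(n^s-\nb^\pm,u^s-\ub^\pm,\phi^s-\phib^\pm)|\le C_j\delta^{j+1}e^{-\theta\delta|\xi|}\qquad(\pm\xi\ge0,\ j\ge0).
\]
\end{lemma}

Since $n^s(s-u^s)=\nb^-(s-\ub^-)$ is a positive constant of order one, it follows that
\begin{equation}\label{mono}
u^s_\xi<0,\qquad |\phi^s_\xi|\lesssim|u^s_\xi|\lesssim\delta^2 .
\end{equation}

Now assume \eqref{R2}. Let $\lambda$ solve $\lambda_t+\lambda\lambda_x=0$ with datum $\lambda_0$, where $\lambda_0'=a/(1+x^2)$ and $\lambda_0(\pm\infty)=\lambda^\pm$; this fixes $a>0$. Inserting $\lambda$ in \eqref{simple} gives a smooth solution $(n^r,m^r)$ of \eqref{Euler}, with velocity $u^r$.

\begin{lemma}\label{lem-rare}
We have $0<\lambda_x\le(t+1/a)^{-1}$ and, for $p=2,\infty$,
\begin{gather*}
\norm{\lambda_{xx}}_p+\norm{\lambda_x}_\infty\norm{\lambda_x}_p\lesssim(1+t)^{-5/4},\\
\norm{\lambda-\lambda^\pm}_{L^2(\R^\pm)}\lesssim1+t,\qquad \norm{\lambda-\lambda^R(\cdot/t)}_\infty\lesssim t^{-1/2}.
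\end{gather*}
\end{lemma}

\begin{proof}
Along $x=y+t\lambda_0(y)$ we have $\lambda=\lambda_0(y)$, $\lambda_x=\lambda_0'/J$ and $\lambda_{xx}=\lambda_0''/J^3$, where $J=1+t\lambda_0'$. This and $\norm{\lambda_x}_1=\jump{\lambda}$ give the bounds on $\lambda_x$. Since $|\lambda_0''|\lesssim(\lambda_0')^{3/2}$, we get $|\lambda_{xx}|\lesssim\lambda_x^{3/2}$ and
\[
\norm{\lambda_{xx}}^2\lesssim\int(\lambda_0'/J)^3\,dy\lesssim\int\min\{y^{-6},(1+t)^{-3}\}\,dy\lesssim(1+t)^{-5/2}.
\]
The bound on $\R^\pm$ holds because $\lambda_0-\lambda^\pm\in L^2(\R^\pm)$ and $\norm{\lambda_t}\lesssim1$. Finally, $|\lambda-\lambda^R|\le|y|/t$, and $\lambda^R$ lies between $\lambda$ and $\lambda^\pm$ when $\pm y\ge0$. Hence $|\lambda-\lambda^R|\lesssim\min\{|y|/t,1/|y|\}\le t^{-1/2}$.
\end{proof}

\subsection{Properties of the potential}\label{sec-pot}

\begin{lemma}\label{lem-pot}
Let $n$ be continuous, with $0<\inf n\le\sup n<\infty$. The Poisson equation has a unique bounded solution $\phi=\phi[n]$, and $\inf n\le e^{-\phi}\le\sup n$. For $1\le p\le\infty$ and bounded $\phi^*$,
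\begin{equation}\label{pot1}
\norm{\phi-\phi^*}_{W^{2,p}}\lesssim\norm{\phi^*_{xx}-n+e^{-\phi^*}}_p .
\end{equation}
If $\p$ is $\p_x$ or $\p_t$, and $n_x$ and $\p n$ are bounded, then
\begin{equation}\label{pot2}
\norm{\p\phi}_{W^{2,p}}\lesssim\norm{\p n}_p,\qquad
\norm{\p\phi_x}_{W^{2,p}}\lesssim\norm{\p n_x}_p+\norm{n_x}_\infty\norm{\p n}_p .
\end{equation}
The constants depend only on bounds for $n$, $1/n$ and $|\phi^*|$. The same holds on a circle.
\end{lemma}

\begin{proof}
The constants $-\ln\sup n$ and $-\ln\inf n$ are a subsolution and a supersolution, which gives existence. Suppose that $y$ is bounded and $-y_{xx}+\kappa(x)y=g$, with $0<\kappa_0\le\kappa\le\kappa_1$. The maximum principle gives $|y|\le(\kappa_0-\p_x^2)^{-1}|g|$, so $\norm{y}_{W^{2,p}}\lesssim\norm{g}_p$. Taking $y=\phi-\phi^*$ proves \eqref{pot1} and uniqueness. By \eqref{pot1} the difference quotients of $\phi$ are bounded. Thus \eqref{pot2} follows from
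\[
(e^{-\phi}-\p_x^2)\p\phi=-\p n,\qquad (e^{-\phi}-\p_x^2)\p\phi_x=-\p n_x+e^{-\phi}\phi_x\p\phi .\qedhere
\]
\end{proof}

\subsection{The relative energy}\label{sec-energy}

A \emph{reference flow} is a pair $(N,M)$, bounded in $W^{2,\infty}$ uniformly in time, with $\inf N>0$ and $N_t+M_x=0$. Set
\begin{gather*}
U=M/N,\qquad\Theta=\phi[N],\qquad E=e^{-\Theta},\qquad f=(M_t+F[N,M]_x)/N,\\
b(t)=\norm{(N_{xx},M_{xx})}_\infty+\norm{(N_x,M_x)}_\infty^2,\qquad g(t)=\norm{f}+\norm{f}_\infty .
\end{gather*}
We assume that $g$ is locally bounded. Constants in this subsection depend only on $A$ and the bounds on $(N,M)$. Since $E=N-\Theta_{xx}$, we have $E_t+(EU)_x=-(\Theta_{xt}+U\Theta_{xx})_x$. So \eqref{pot2} gives
\begin{equation}\label{Ebound}
\norm{\Theta_x}_\infty^2+\norm{\Theta_{xx}}_\infty+\norm{E_t+(EU)_x}_\infty\lesssim b .
\end{equation}

For a solution of \eqref{NSP}, put
\[
r=\ln\frac nN,\quad v=u-U,\quad\psi=\phi-\Theta,\quad z=\frac1n-\frac1N,\quad\omega=v-z_x .
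\]
By \eqref{pot1}, the force $\psi_x$ is a locally Lipschitz function of $r$, from $H^1$ to $H^1$. The usual iteration for the compressible Navier--Stokes equations (cf.\ \cite{MNi}) therefore applies. For $(r,v)(0)\in H^1$ it gives a unique maximal solution with $(r,v)\in C([0,T_*);H^1)$ and $v\in L^2_{\rm loc}([0,T_*);H^2)$. Moreover $T_*=\infty$ if $\norm{(r,v)}_{H^1}$ stays bounded, and higher regularity persists around a constant state. The identities below are justified in this class by mollification. Lemmas \ref{lem-dens} and \ref{lem-energy} also hold on a circle when $(N,M)$ is constant and $n-N$ has zero average.

Let $h(y)=ye^y-e^y+1$ and $k(y)=e^y-1-y$. Both are nonnegative, $k$ is convex, and
\begin{equation}\label{hk}
(e^y-1)^2\lesssim(1+e^y)h(y),\quad k(y)\lesssim(1+y_-)h(y),\quad 1+e^y\lesssim h(y)\ \text{ if }|y|\ge1,
\end{equation}
where $y_\pm=\max\{\pm y,0\}$. The energy, its dissipation and the stretching term are
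\begin{gather*}
\cE=\frac12\int n(v^2+\omega^2)+2\Pi,\qquad \Pi=\int\Big(ANh(r)+Eh(-\psi)+\frac12\psi_x^2\Big),\\
\cD=\norm{v_x}^2+A\norm{r_x}^2+\norm{\psi_x}^2,\qquad \cT=-\int nU_x\,v(v+\omega).
\end{gather*}
We shall use repeatedly that
\begin{equation}\label{nz}
nz_x=-r_x+(\ln N)_x(e^r-1).
\end{equation}

\begin{lemma}\label{lem-dens}
We have $n^{-1/2}+\ln n\le C(1+\cE)$ pointwise. Moreover $\cE$ is comparable to $\norm{r}_{H^1}^2+\norm{v}^2$, with constants that depend on an upper bound for either quantity.
\end{lemma}

\begin{proof}
Let $\Omega=\{|r|>1\}$. By \eqref{hk}, $\int_\Omega(1+n)\lesssim\cE$. Also $\int nz_x^2\le4\cE$, so $\int_\Omega n|(1/n)_x|^2\lesssim\cE$. The Cauchy--Schwarz inequality gives
\[
\int_\Omega\big(|(n^{-1/2})_x|+|(\ln n)_x|\big)=\int_\Omega\Big(\frac12+\sqrt n\Big)\sqrt n\,|(1/n)_x|\lesssim\cE .
\]
On the complement of $\Omega$, which is not empty, $n$ is comparable to $1$. This proves the first claim. The second follows from it, \eqref{nz} and \eqref{pot1}.
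\end{proof}

\begin{lemma}\label{lem-energy}
On $[0,T_*)$,
\begin{equation}\label{energy}
\cE'+\tfrac12\cD\le\cT+Cb\,\cE\ln(2+\cE)+Cg\,(1+\cE).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the identity.} Let $D_t=\p_t+u\p_x$. The mass equation gives $D_t(1/n)=u_x/n$, hence $D_t(1/n)_x=u_{xx}/n$. So the effective velocity $w=u-(1/n)_x$ satisfies
\begin{equation}\label{eff}
D_tw+(A\ln n-\phi)_x=0 .
\end{equation}
The reference flow satisfies the corresponding equations with $f$ on the right. Subtracting, and writing $q=Ar-\psi$, we get
\begin{align}
D_tv+vU_x+q_x&=v_{xx}/n+zU_{xx}-f,\label{eq-v}\\
D_t\omega+vU_x+q_x&=v(1/N)_{xx}-f,\label{eq-om}\\
\psi_{xx}&=Nk'(r)-Ek'(-\psi).\label{eq-psi}
\end{align}
Note that $Nk'(r)=n-N$. Multiplying \eqref{eq-psi} by $\zeta\psi_x$, with $\zeta\in W^{1,\infty}$, gives
\begin{equation}\label{stress}
\int\zeta(n-N)\psi_x=\int\Big((\zeta E)_xk(-\psi)-\frac12\zeta_x\psi_x^2\Big).
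\end{equation}
The two mass equations and \eqref{eq-psi} also give
\begin{align*}
(Nh(r))_t+(NUh(r))_x&=-r(nv)_x,\\
(Eh(-\psi))_t-\psi\psi_{xxt}&=\psi\big(nv+U(n-N)\big)_x-E_tk(-\psi).
\end{align*}
Integrating these and using \eqref{stress} with $\zeta=U$, we find
\[
\Pi'=\int\Big(nvq_x+\frac12U_x\psi_x^2-\big(E_t+(EU)_x\big)k(-\psi)\Big).
\]
Now test \eqref{eq-v} with $nv$ and \eqref{eq-om} with $n\omega$, and add $2\Pi'$. Since $v-\omega=z_x$ and $nz=1-e^r$, the result is
\begin{equation}\label{identity}
\cE'+\norm{v_x}^2=\cT+\int nz_xq_x+\int(1-e^r)vU_{xx}+I,
\end{equation}
where
\[
I=\int\Big(nv\omega(1/N)_{xx}+U_x\psi_x^2-2\big(E_t+(EU)_x\big)k(-\psi)-nf(v+\omega)\Big).
\]

\emph{Step 2: the estimates.} Put $\cK=\cE+\int(k(r)+k(-\psi))$. By Lemmas \ref{lem-pot} and \ref{lem-dens}, $r_-$ and $\psi_+$ are at most $C\ln(2+\cE)$. Hence \eqref{hk} gives $\cK\lesssim\cE\ln(2+\cE)$.

By \eqref{nz},
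\[
\int nz_xq_x=-A\norm{r_x}^2+\int r_x\psi_x-A\int(\ln N)_{xx}k(r)-\int\frac{N_x}{N^2}(n-N)\psi_x .
\]
The last two terms are $O(b\cK)$, by \eqref{stress} with $\zeta=N_x/N^2$. Convexity of $k$ means that
\[
k'(r)(r+\psi)\ge k(r)-k(-\psi)\ge k'(-\psi)(r+\psi).
\]
Since $N-E=\Theta_{xx}$, equation \eqref{eq-psi} yields $(r+\psi)\psi_{xx}\ge\Theta_{xx}(k(r)-k(-\psi))$. Therefore
\[
\int r_x\psi_x=-\norm{\psi_x}^2-\int(r+\psi)\psi_{xx}\le-\norm{\psi_x}^2+Cb\cK .
\]

In the next term of \eqref{identity} we integrate by parts only where the density is low:
\[
\int(1-e^r)vU_{xx}=-\int(e^r-1)_+vU_{xx}-\int_{\{r<0\}}U_x\big((1-e^r)v_x-e^rvr_x\big).
\]
By \eqref{hk}, this is at most $Cb\cE+C(b\cE\cD)^{1/2}\le\frac14\cD+Cb\cE$.

Finally, $|U_x|\le\frac14+Cb$. Also $\norm{\sqrt n f}^2\lesssim g^2(1+\cE)$, because $n\lesssim1+h(r)$. With \eqref{Ebound} this gives $I\le\frac14\cD+Cb\cK+Cg(1+\cE)$. Inserting these bounds in \eqref{identity} proves \eqref{energy}.
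\end{proof}

\begin{lemma}\label{lem-global}
Suppose that $\sup_{t<T_*}\cE+\int_0^{T_*}(\cD+b\cE+g^2)\,dt<\infty$. Then $T_*=\infty$,
\begin{equation}\label{reg}
\begin{gathered}
n-N,\ m-M\in C_b([0,\infty);H^1),\qquad\phi-\Theta\in C_b([0,\infty);H^2),\\
(n-N)_x,\ (m-M)_x\in L^2(0,\infty;L^2),\qquad(u-U)_x,\ (\phi-\Theta)_x\in L^2(0,\infty;H^1),
\end{gathered}
\end{equation}
and $\norm{(n-N,m-M,\phi-\Theta)(t)}_\infty\to0$ as $t\to\infty$. Here $C_b$ means continuous and bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-dens}, $n$, $1/n$, $\norm{r}_{H^1}$ and $\norm{v}$ are bounded. Test \eqref{eq-v} with $-v_{xx}$ and use $\norm{vv_x}^2\lesssim\norm{v}^2\norm{v_x}\norm{v_{xx}}$. This gives
\[
\frac d{dt}\norm{v_x}^2+c\norm{v_{xx}}^2\lesssim\cD+b\cE+g^2 .
\]
So $\norm{(r,v)}_{H^1}$ is bounded and $T_*=\infty$. Differentiating \eqref{eq-psi} gives $\norm{\psi_{xxx}}^2\lesssim\cD+b\cE$, and \eqref{reg} follows.

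Let $y=(r,v)$. Equation \eqref{eq-v} and $D_tr=-v_x-v(\ln N)_x$ show that $y_t\in L^2(0,\infty;L^2)$. Hence $\norm{y(t)-y(\tau)}_\infty\lesssim\norm{y(t)-y(\tau)}^{1/2}\lesssim|t-\tau|^{1/4}$. The function $\norm{y}_\infty^4\lesssim\cD$ is thus integrable and uniformly continuous, so it tends to zero. Finally $\norm{\psi}_\infty\lesssim\norm{r}_\infty$ by \eqref{pot1}.
\end{proof}

\section{Ansatzes and main results}

\subsection{Ansatz and error terms}

Let the background $(n^b,m^b)$ be either the shifted shock $(n^s,m^s)(x-st-X)$ or the smooth rarefaction wave $(n^r,m^r)$. In the second case put $X=0$. Write $\phi^b=\phi[n^b]$ and $R=m^b_t+F[n^b,m^b]_x$. For the shock, $\phi^b=\phi^s(x-st-X)$ and $R=0$. For the rarefaction wave, $R=-(u^r_x+\phi^b_{xx}+\frac12(\phi^b_x)^2)_x$, so Lemmas \ref{lem-rare} and \ref{lem-pot} give
\begin{equation}\label{Rbound}
\norm{R}_p+\norm{\phi^b+\ln n^r}_{W^{2,p}}\lesssim(1+t)^{-5/4},\qquad p=2,\infty .
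\end{equation}
In both cases $n^b_t+m^b_x=0$ and
\begin{equation}\label{tails}
\norm{(n^b-\nb^\pm,m^b-\mb^\pm,\phi^b-\phib^\pm)}_{H^2(\pm(x-X)>0)}\lesssim1+t .
\end{equation}

Let $F^\pm=F[n^\pm,m^\pm]$, and define the periodic functions
\[
S^\pm(x,t)=\int_t^\infty(\tau-t)\big(F^\pm(x,\tau)-\bar F^\pm\big)\,d\tau .
\]
Integrating the two conservation laws from $t$ to $\infty$ and using Lemma \ref{lem-per}, we obtain
\begin{equation}\label{Sder}
S^\pm_{tt}=F^\pm-\bar F^\pm,\qquad S^\pm_{xt}=-(m^\pm-\mb^\pm),\qquad S^\pm_{xx}=n^\pm-\nb^\pm .
\end{equation}
In particular $\norm{S^\pm}_{W^{4,\infty}}+\norm{S^\pm_t}_{W^{3,\infty}}+\norm{S^\pm_{tt}}_{W^{1,\infty}}\lesssim\nu e^{-2\alpha t}$.

Let $\chi=\chi_0(x-X)$, where $\chi_0$ is a fixed smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The ansatz is
\begin{equation}\label{ansatz}
S=(1-\chi)S^-+\chi S^+,\qquad N=n^b+S_{xx},\qquad M=m^b-S_{xt}.
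\end{equation}
Then $N_t+M_x=0$ and
\begin{equation}\label{resid}
M_t+F[N,M]_x=R+G_x,\qquad G=F[N,M]-F[n^b,m^b]-S_{tt}.
\end{equation}
As before $U=M/N$ and $\Theta=\phi[N]$. Put $\phi^*=\phi^b+(1-\chi)(\phi^--\phib^-)+\chi(\phi^+-\phib^+)$.

\begin{lemma}\label{lem-error}
For small $\nu$, the pair $(N,M)$ is a reference flow, and for $p=2,\infty$,
\[
\norm{(N-n^b,M-m^b,\Theta-\phi^b)}_{W^{2,\infty}}+\norm{\Theta-\phi^*}_{W^{2,p}}+\norm{G}_{W^{1,p}}\lesssim\nu e^{-\alpha t}.
\]
\end{lemma}

\begin{proof}
The first bound follows from those on $S^\pm$ and from \eqref{pot1}. Let $G^*$ be $G$ with $\Theta$ replaced by $\phi^*$ in the first formula of \eqref{flux}. We estimate $G^*$, $G^*_x$ and $\phi^*_{xx}-N+e^{-\phi^*}$. On $|x-X|\le1$ they are $O(\nu e^{-2\alpha t})$. On $\pm(x-X)\ge1$, by \eqref{Sder}, each is a second difference
\begin{equation}\label{second}
H(W+V)-H(W)-H(\bar W+V)+H(\bar W)=O(|W-\bar W|\,|V|).
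\end{equation}
Here $H$ is smooth, and $W$, $\bar W$, $V$ list the $x$-derivatives of order at most two of the background, the end state and the periodic oscillation, respectively. By \eqref{tails} and Lemma \ref{lem-per}, all three quantities are $O(\nu(1+t)e^{-2\alpha t})$ in $L^p$. Now \eqref{pot1} bounds $\Theta-\phi^*$ in $W^{2,p}$, and hence $G-G^*$ in $W^{1,p}$.
\end{proof}

\subsection{Main result for the shock profile}

Assume that
\begin{equation}\label{L1}
(n_0-n^s-\rho_0^\pm,\ m_0-m^s-w_0^\pm)\in L^1(\R^\pm).
\end{equation}
Let $P=(S_x,-S_t)$ and $P^\pm=(S^\pm_x,-S^\pm_t)$, so that $(N,M)=(n^b,m^b)+P_x$. Let $\avg{\cdot}$ denote the average over a period. At $t=0$,
\[
P^\pm(x,0)=P^\pm(0,0)+\int_0^x(\rho_0^\pm,w_0^\pm)\,dy,\qquad
\avg{P^\pm(\cdot,0)}=\Big(0,\int_0^\infty\avg{F^\pm-\bar F^\pm}\,dt\Big).
\]
Averaging the first identity determines $P^\pm(0,0)$. Since $P=P^\pm$ near $\pm\infty$, we obtain
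\begin{equation}\label{mass}
\int_\R\big((n_0,m_0)-(N,M)(x,0)\big)\,dx=\cM+X\jump{\nb}\,(1,s),
\end{equation}
where
\begin{align*}
\cM=(\cM_1,\cM_2)={}&\sum_\pm\int_{\R^\pm}(n_0-n^s-\rho_0^\pm,\ m_0-m^s-w_0^\pm)\,dx\\
&+\Big[\!\Big[\Big\langle\int_0^x(\rho_0,w_0)\,dy\Big\rangle\Big]\!\Big]-\Big(0,\int_0^\infty\jump{\avg{F-\bar F}}\,dt\Big).
\end{align*}
So the mass \eqref{mass} vanishes exactly when
\begin{equation}\label{zeromass}
\cM_2=s\cM_1\qquad\text{and}\qquad X=X_\infty:=-\cM_1/\jump{\nb}.
\end{equation}
Because $\avg{F}=\avg{m^2/n+(A+1)n-\frac12\phi_x^2}$, these are the zero-mass type condition and the final shift of \cite{LMY}. We take $X=X_\infty$ and set
\[
(\Phi_0,\Psi_0)(x)=\int_{-\infty}^x\big((n_0,m_0)(y)-(N,M)(y,0)\big)\,dy .
\]

\begin{theorem}\label{thm-shock}
Fix $A$, $\nb^-$, $\ub^-$ and $\pi^\pm$. There are $\delta_0,\varepsilon_0>0$ with the following property. Assume \eqref{RH} with $\delta\le\delta_0$, together with \eqref{L1}, \eqref{zeromass} and
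\[
\norm{(\Phi_0,\Psi_0)}_{H^2}+\nu<\varepsilon_0 .
\]
Then \eqref{NSP} has a unique global solution with data $(n_0,m_0)$ satisfying \eqref{reg}. In addition, $n-N$, $m-M$, $u-U$ and $\phi-\Theta$ belong to $L^2(0,\infty;L^2)$, and
\[
\norm{(n,m,\phi)(\cdot,t)-(n^s,m^s,\phi^s)(\cdot-st-X_\infty)}_\infty\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

\subsection{Main result for rarefaction waves}

\begin{theorem}\label{thm-rare}
Assume \eqref{R2}. There is $\nu_0>0$, depending only on $A$, the end states and the periods, with the following property. If $\nu\le\nu_0$, $\inf n_0>0$ and $(n_0,m_0)-(N,M)(\cdot,0)\in H^1$, then \eqref{NSP} has a unique global solution with data $(n_0,m_0)$ satisfying \eqref{reg}, and
\[
\norm{(n,m,\phi)(\cdot,t)-(n^R,m^R,\phi^R)(\cdot/t)}_\infty\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

\subsection{The original formulation}\label{sec-LMY}

Theorems 3.3 and 3.5 of \cite{LMY} are phrased with other ansatzes. For the shock, let $\sigma_Y=(n^s(x-st-Y)-\nb^-)/\jump{\nb}$, and set
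\begin{gather*}
n^\sharp=(1-\sigma_{X_1})n^-+\sigma_{X_1}n^+,\qquad m^\sharp=(1-\sigma_{X_2})m^-+\sigma_{X_2}m^+,\\
\phi^\sharp=\phi^s(x-st-X_1)+(1-\sigma_{X_1})(\phi^--\phib^-)+\sigma_{X_1}(\phi^+-\phib^+).
\end{gather*}
The curves $X_1(t)$, $X_2(t)$ are defined by $\int(n-n^\sharp,m-m^\sharp)\,dx=0$. The hypotheses of \cite{LMY} include $\nu\le\gamma_0\delta$ and a positive lower bound on $s$.

For the rarefaction wave, let $\lambda^\epsilon(\cdot,t)$ be the Burgers solution at time $t+1$ with datum $\frac12(\lambda^++\lambda^-)+\frac12\jump{\lambda}\tanh\epsilon x$. Let $(n^\epsilon,u^\epsilon)$ be given by \eqref{simple}, and put $\sigma=(n^\epsilon-\nb^-)/\jump{\nb}$ and $\eta=(u^\epsilon-\ub^-)/\jump{\ub}$. Then
\begin{gather*}
n^\sharp=(1-\sigma)n^-+\sigma n^+,\qquad u^\sharp=(1-\eta)u^-+\eta u^+,\\
\phi^\sharp=-\ln n^\epsilon+(1-\sigma)(\phi^--\phib^-)+\sigma(\phi^+-\phib^+).
\end{gather*}
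In both cases $m^\sharp=n^\sharp u^\sharp$.

\begin{proposition}\label{prop-LMY}
Theorems \ref{thm-shock} and \ref{thm-rare} remain true with $(n^\sharp,m^\sharp,u^\sharp,\phi^\sharp)$ in place of $(N,M,U,\Theta)$, both in the hypotheses and in the conclusions. For the shock we assume here that $|s|\ge c$ and $\nu\le\gamma_0\delta$, with $\gamma_0$ small. For the rarefaction wave, $\epsilon>0$ is arbitrary and $\nu_0$ does not depend on it.
\end{proposition}

The proof is in Section \ref{app-LMY}.

\begin{remark}\label{rem-correct}
This contains both theorems of \cite{LMY}, except for two printed assertions that are false in general. In each case we have stated the quantity that the energy estimates of \cite{LMY} actually control.

(a) The space $L^2(0,\infty;H^2)$ is asserted there for $m-m^\sharp$, but it is the velocity that gains a derivative. If $m$ did too, then $n=m/u$ would be in $H^2_{\rm loc}$ where $u\ne0$. The transport equation \eqref{eff}, solved backwards, would carry this regularity to $n_0$, which is only assumed to be in $H^1_{\rm loc}$.

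(b) For the rarefaction wave only the derivatives of the perturbation are square integrable in time. Indeed, take $\nu=0$ and $n_0-n^\sharp(\cdot,0)\in L^1$ with nonzero integral, and suppose that $m-m^\sharp\in L^2(0,\infty;L^2)$. Test the mass equation on $[0,T]$ with $\zeta(x/(KT))$, where $\zeta\in C_c^\infty$ and $\zeta(0)=1$. The flux term is $O(K^{-1/2})$. Fixing $K$ large gives $\norm{(n-n^\sharp)(T)}^2\ge c/T$ for large $T$, which is not integrable.
\end{remark}

\section{Stability of shock profiles}

We use the ansatz \eqref{ansatz} with $X=X_\infty$, and evaluate $u^s$ and $\phi^s$ at $x-st-X_\infty$. By Lemmas \ref{lem-shock} and \ref{lem-error},
\begin{equation}\label{bg-shock}
b+\norm{U_x}_\infty\lesssim\delta+\nu,\qquad g\lesssim\nu e^{-\alpha t}.
\end{equation}

\subsection{Equations}

Let $\nt=n-N$, $\mt=m-M$ and $\tilde F=F[n,m]-F[N,M]$. By the second formula in \eqref{flux},
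\[
\tilde F=2U\mt+(A+1-U^2)\nt+nv^2-(v+\psi_x)_x-\Theta_x\psi_x-\tfrac12\psi_x^2 .
\]
Define $(\Phi,\Psi)=(\Phi_0,\Psi_0)-\int_0^t(\mt,\tilde F+G)\,d\tau$. By \eqref{resid}, $(\Phi,\Psi)_x=(\nt,\mt)$, and so $(\Phi,\Psi)\in C([0,T_*);H^2)$. We pass to the frame of the left state by setting
\[
Z=\Psi-\ub^-\Phi,\qquad\bar D=\p_t+\ub^-\p_x,\qquad\mu=u^s-\ub^-=O(\delta),\qquad B=A+1-\mu^2 .
\]
Then $Z_x=nv+(U-\ub^-)\nt$ and
\begin{equation}\label{anti}
\begin{cases}
\bar D\Phi+Z_x=0,\\
\bar DZ+2\mu Z_x+B\Phi_x=(v+\psi_x)_x+\phi^s_x\psi_x+Q_1+Q_2,
\end{cases}
\end{equation}
where $Q_2=\frac12\psi_x^2-nv^2$ and
\[
Q_1=-G-2(U-u^s)Z_x+\big((U-\ub^-)^2-\mu^2\big)\Phi_x+(\Theta-\phi^s)_x\psi_x .
\]

\subsection{\textit{A priori} estimates}

Put $\cN=\norm{(\Phi,Z)}^2+\cE$ and $Y=\norm{(\nt,v)}$.

\begin{proposition}\label{prop-shock}
There is $\varepsilon_1\in(0,1)$ such that, if $\delta,\nu\le\varepsilon_1$ and $\cN\le\varepsilon_1^2$ on $[0,T]$, then
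\[
\sup_{[0,T]}\cN+\int_0^T(Y^2+\cD)\,dt\lesssim\cN(0)+\nu .
\]
\end{proposition}

\begin{proof}
No constant below depends on $\varepsilon_1$. Lemma \ref{lem-dens} and \eqref{pot1} give
\[
\norm{\psi}_{H^2}+\norm{Z_x}\lesssim Y,\qquad\norm{\nt_x}^2+\cE\lesssim Y^2+\cD,\qquad\norm{(Z,\nt)}_{H^1}\lesssim\varepsilon_1 .
\]
Also $\norm{Q_1}\lesssim\nu e^{-\alpha t}$ by Lemma \ref{lem-error}, and $\norm{Q_2}_1\lesssim Y^2$. So testing $Q_1+Q_2$ with $Z/B$ or with $\nt$ costs at most $C(\varepsilon_1Y^2+\nu e^{-\alpha t})$.

First, Lemma \ref{lem-energy} and \eqref{bg-shock} give
\begin{equation}\label{est0}
\cE'+\tfrac12\cD\lesssim\varepsilon_1(Y^2+\cD)+\nu e^{-\alpha t}.
\end{equation}

Next, test \eqref{anti} with $(\Phi,Z/B)$:
\begin{align*}
\frac12\frac d{dt}\int\Big(\Phi^2+\frac{Z^2}B\Big)+\int\Lambda Z^2+\int\frac{nv^2}B
={}&-\int\frac{(U-\ub^-)\nt v+Z_x\psi_x}{B}+\int\frac ZB(Q_1+Q_2)\\
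&+\int Z\Big(\frac{\phi^s_x\psi_x}B-\Big(\frac1B\Big)_x(v+\psi_x)\Big).
\end{align*}
Here, by \eqref{mono} and for small $\delta$,
\[
\Lambda=-\frac12\bar D\Big(\frac1B\Big)-\Big(\frac\mu B\Big)_x
=-\mu_x\Big(\frac1B+\frac{2\mu^2-(s-\ub^-)\mu}{B^2}\Big)\ge c|\mu_x| .
\]
By \eqref{mono} again, the last integral is at most $C\int|\mu_xZ|(|v|+|\psi_x|)\le\int\Lambda Z^2+C\delta^2Y^2$. We bound $\int Z_x\psi_x/B$ simply by $CY\cD^{1/2}$. Thus
\begin{equation}\label{est1}
\frac12\frac d{dt}\int\Big(\Phi^2+\frac{Z^2}B\Big)+c\norm{v}^2\lesssim Y\cD^{1/2}+\varepsilon_1Y^2+\nu e^{-\alpha t}.
\end{equation}

Last, test the second equation of \eqref{anti} with $\Phi_x=\nt$, and use $\bar D\nt=-Z_{xx}$:
\begin{equation}\label{est2}
\begin{aligned}
\frac d{dt}\int Z\nt+\int B\nt^2
&=\norm{Z_x}^2-\int\nt_x\psi_x+\int\nt\big(v_x-2\mu Z_x+\phi^s_x\psi_x+Q_1+Q_2\big)\\
&\lesssim\norm{v}^2+\cD+Y\cD^{1/2}+\varepsilon_1Y^2+\nu e^{-\alpha t}.
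\end{aligned}
\end{equation}

Let $\cG=\frac12\int(\Phi^2+Z^2/B)+\kappa\int Z\nt$, with $\kappa>0$ small and fixed. Then \eqref{est1}, \eqref{est2} and Young's inequality give
\[
\cG'+cY^2\lesssim\cD+\varepsilon_1Y^2+\nu e^{-\alpha t}.
\]
Add $K$ times \eqref{est0}, with $K$ so large that the term $\cD$ on the right is absorbed and $\cG+K\cE$ is comparable to $\cN$. Then choose $\varepsilon_1$ small. We obtain $(\cG+K\cE)'+c(Y^2+\cD)\lesssim\nu e^{-\alpha t}$, and integration in time finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shock}]
Take $\delta_0\le\varepsilon_1$. For small $\varepsilon_0$, Lemma \ref{lem-dens} gives $\cN(0)\lesssim\varepsilon_0^2$. If $\varepsilon_0\ll\varepsilon_1^2$, then Proposition \ref{prop-shock} improves the bound $\cN\le\varepsilon_1^2$ to $\cN\le\varepsilon_1^2/2$. By continuity, its conclusion holds on $[0,T_*)$. Since $b\cE\lesssim Y^2+\cD$, Lemma \ref{lem-global} applies. The $L^2(0,\infty;L^2)$ bounds follow from $\int Y^2\,dt<\infty$. By Lemma \ref{lem-error}, $(N,M,\Theta)$ tends uniformly to the shifted profile.
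\end{proof}

\section{Stability of rarefaction waves}

\begin{proof}[Proof of Theorem \ref{thm-rare}]
Choose $\nu_0$ so that Lemmas \ref{lem-per} and \ref{lem-error} hold. Constants may now depend on the data, but not on $T_*$. The hypotheses give $(r,v)(0)\in H^1$. By Lemmas \ref{lem-rare} and \ref{lem-error} and by \eqref{Rbound},
\[
b+g\lesssim(1+t)^{-5/4},\qquad\norm{(N_x,U_x)}_\infty\lesssim(1+t)^{-1},\qquad U_x=\lambda_x+O(e^{-\alpha t}).
\]
We apply \eqref{energy} twice, with two different bounds on $\cT$.

\emph{Step 1: the energy grows slowly.} We have $-v(v+\omega)\le\frac29(v^2+\omega^2)$, because the form $11v^2+9v\omega+2\omega^2$ is positive definite. Since $0<\lambda_x\le(t+1/a)^{-1}$, it follows that
\[
\cT\le\Big(\frac49(t+1/a)^{-1}+Ce^{-\alpha t}\Big)\cE .
\]
By \eqref{energy}, the function $\ell=\ln(2+\cE)$ satisfies
\[
\ell'\le\tfrac49(t+1/a)^{-1}+C(1+t)^{-5/4}\ell .
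\]
Gronwall's lemma gives $\ell\lesssim\ln(2+t)$. The last term is therefore integrable, and $\ell\le C+\frac49\ln(1+t)$. By Lemma \ref{lem-dens},
\[
\norm{1/n}_\infty\lesssim(1+t)^{8/9},\qquad\text{and so}\qquad\norm{v}^2\lesssim(1+t)^{8/9}\cE .
\]

\emph{Step 2: the energy is bounded.} Since $v+\omega=2v-z_x$, identity \eqref{nz} gives
\[
\cT=-2\int nU_xv^2-\int U_xvr_x+\int U_x(\ln N)_x(e^r-1)v .
\]
The first term is at most $Ce^{-\alpha t}\cE$. By \eqref{hk}, $|(e^r-1)v|\lesssim(1+n)v^2+h(r)$. Hence
\[
\cT\le\tfrac14\cD+C(1+t)^{-2}(\norm{v}^2+\cE)\le\tfrac14\cD+C(1+t)^{-10/9}\cE .
\]
Together with \eqref{energy} and $\ell\lesssim\ln(2+t)$, this gives
\[
\cE'+\tfrac14\cD\lesssim(1+t)^{-10/9}(1+\cE).
\]
So $\cE$ is bounded and $\cD$ is integrable, and Lemma \ref{lem-global} applies. Finally, $(N,M,\Theta)$ tends uniformly to $(n^R,m^R,\phi^R)(x/t)$, by Lemmas \ref{lem-rare} and \ref{lem-error} and by \eqref{Rbound}.
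\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-per}}\label{app-per}

We drop the signs $\pm$, work on the circle, and write $Y_j=\norm{(n-\nb,u-\ub)}_{H^j}$. Take $(N,M)=(\nb,\mb)$, so that $b=g=\cT=0$. Lemma \ref{lem-energy} gives $\cE'+\frac12\cD\le0$, hence $\cE\lesssim\nu^2$. Both $n-\nb$ and $nv=m-\ub n$ have zero average, so $r$ and $v$ each vanish somewhere. By Poincar\'e's inequality and Lemma \ref{lem-dens}, $\cE\lesssim\cD$. Therefore $Y_0\lesssim\nu e^{-ct}$.

Suppose that $Y_3\le\kappa$ on $[0,T]$, where $\kappa$ is a small constant. With $w=u+n_x/n^2$, equation \eqref{eff} and the momentum equation read
\[
w_t+uw_x+An(w-u)=\phi_x,\qquad u_t-u_{xx}/n=-uu_x-An_x/n+\phi_x .
\]
Differentiate both twice, and test with $w_{xx}$ and $-\p_x^4u$ respectively. We have $\norm{\phi_{xxx}}\lesssim Y_1$ and $\norm{(n(w-u))_{xx}-nw_{xx}}\lesssim Y_2$, and the transport term in the first equation contributes $O(Y_3^3)$. In the second equation, all terms other than $\p_tu_{xx}$ and $\p_x^4u/n$ are $O(Y_3)$ in $L^2$. Thus
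\[
\frac d{dt}\norm{w_{xx}}^2+c\norm{w_{xx}}^2\lesssim Y_2^2+\kappa Y_3^2,\qquad
\frac d{dt}\norm{u_{xxx}}^2+c\norm{\p_x^4u}^2\lesssim Y_3^2 .
\]
By the definition of $w$ and interpolation, $Y_3^2$ is comparable to $\norm{w_{xx}}^2+\norm{u_{xxx}}^2+Y_0^2$. For every $\beta>0$ we also have
\[
Y_2^2+\norm{u_{xxx}}^2\le\beta\big(\norm{w_{xx}}^2+\norm{\p_x^4u}^2\big)+C_\beta Y_0^2 .
\]
Fix $\kappa$ small, and then $\beta\ll\kappa$. The function $H=\norm{w_{xx}}^2+\kappa\norm{u_{xxx}}^2$ then satisfies $H'+cH\lesssim Y_0^2$. Hence $Y_3\lesssim\nu e^{-2\alpha t}$ for some $\alpha>0$. For small $\nu$ this improves the assumption $Y_3\le\kappa$, so it holds for all time. Sobolev embedding and \eqref{pot1}, with $\phi^*=\phib$, complete the proof. \qed

\subsection{Proof of Proposition \ref{prop-LMY}}\label{app-LMY}

\emph{The shock.} Let $(d_1,d_2)=(\jump{\nb},\jump{\mb})$, so that $|d_j|\ge c\delta$. Since $m^s=\mb^-+d_2\sigma_0$, the $j$-th component of $(n^\sharp-N,m^\sharp-M)$ equals $I_j+\p_xJ_j$, where
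\[
I_j=d_j(\sigma_{X_j}-\sigma_{X_\infty})-\jump{P_j}\p_x\sigma_{X_j},\qquad J_j=P_j^-+\jump{P_j}\sigma_{X_j}-P_j .
\]
For $x\le X_\infty-1$ we have $J_j=\jump{P_j}\sigma_{X_j}$, and for $x\ge X_\infty+1$ we have $J_j=\jump{P_j}(\sigma_{X_j}-1)$. The mass of $(n-N,m-M)$ vanishes at $t=0$ by \eqref{zeromass}, and at later times because $(\Phi,\Psi)\in H^2$. So the condition that defines $X_j$ is $\int I_j\,dx=0$, that is,
\[
X_j=X_\infty-\frac1{d_j}\int\jump{P_j}\,\p_x\sigma_{X_j}\,dx .
\]
The right side is Lipschitz in $X_j$ with constant $C\nu/\delta\le C\gamma_0<1$. Hence $X_j(t)$ exists, is unique, and satisfies $|X_j-X_\infty|\lesssim\nu\delta^{-1}e^{-2\alpha t}$.

Let $\xi=x-st-X_\infty$. By Lemma \ref{lem-shock}, $I_j$ and its first two derivatives are $O(\nu\delta e^{-2\alpha t-\theta\delta|\xi|})$. Since $I_j$ has zero mass, its anti-derivative is $O(\nu e^{-2\alpha t-\theta\delta|\xi|})$. The same lemma bounds $J_j$ and $\phi^\sharp-\phi^*$, and we get
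\[
\Big\|\int_{-\infty}^x(n^\sharp-N,m^\sharp-M)\,dy\Big\|_{H^3}+\norm{\phi^\sharp-\phi^*}_{H^2}
\lesssim\nu\delta^{-1/2}e^{-\alpha t}\le(\gamma_0\nu)^{1/2}e^{-\alpha t}.
\]
At $t=0$ this shows that smallness with respect to $(n^\sharp,m^\sharp)$ implies the hypothesis of Theorem \ref{thm-shock}, after $\varepsilon_0$ is decreased. For $t>0$, together with Lemma \ref{lem-error}, it transfers the conclusions.

\emph{The rarefaction wave.} Constants may depend on $\epsilon$, since Theorem \ref{thm-rare} requires no smallness of the $H^1$ perturbation. By \eqref{Rbound}, \eqref{second} and Lemma \ref{lem-error}, each of $n^\sharp-N$, $m^\sharp-M$, $u^\sharp-U$ and $\phi^\sharp-\Theta$ has the form
\[
d+O_{H^2}\big((1+t)^{-5/4}\big),\qquad d=H(\lambda^\epsilon)-H(\lambda),
\]
with $H$ smooth. As $\lambda$ and $\lambda^\epsilon$ are increasing in $x$,
\[
\frac d{dt}\norm{\lambda^\epsilon-\lambda}^2=-\frac12\int(\lambda^\epsilon+\lambda)_x(\lambda^\epsilon-\lambda)^2\le0 ,
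\]
so $\norm{d}$ is bounded. The formulas in the proof of Lemma \ref{lem-rare} apply to $\lambda^\epsilon$ as well, and give $\norm{d}_\infty\lesssim(1+t)^{-1/2}$ and $\norm{d_{xx}}_\infty\lesssim(1+t)^{-1}$. They also show that $\lambda_x$ and $\lambda^\epsilon_x$ are unimodal, whence $\norm{d_{xx}}_1\lesssim(1+t)^{-1}$. Therefore
\[
\norm{d_x}_{H^1}^2\le\big(\norm{d}_\infty+\norm{d_{xx}}_\infty\big)\norm{d_{xx}}_1\lesssim(1+t)^{-3/2}.
\]
Thus the two ansatzes define the same class of data and the same conclusions \eqref{reg}. \qed

\end{document}
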